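# A short proof of the homotopy hypothesis for Kan diagrammatic sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadzihasanovic proved that Kan diagrammatic sets have a realisation functor which preserves homotopy groups and has a homotopical right inverse. We give a short proof of this theorem, with the same shape category, functors and isomorphisms. The proof uses no theory of equivalence cells, Gray products, layerings, piecewise-linear topology or model categories.

## 1. The theorem and its history

A diagrammatic set is a presheaf on the category of regular atoms. It is *Kan* if every horn in it has a filler. We follow the definitions of [H19] and recall them in §2.

Restricting $X$ to the oriented simplices gives a simplicial set $X_\Delta$. Write $\|P\|$ for the realised nerve of a poset $P$. For a compactly generated Hausdorff space $Y$, put
$$RX=|X_\Delta|,\qquad SY(U)=\mathrm{Top}(\|U\|,Y).$$

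**Theorem** (Hadzihasanovic [H19, §4]).

1. *Let $X$ be Kan, with a $0$-cell $v$. Then $X_\Delta$ is a Kan complex, the combinatorial homotopy groups of $X$ are well defined, and there are natural isomorphisms*
$$\pi_0X\cong\pi_0RX,\qquad \pi_n(X,v)\cong\pi_n(X_\Delta,v)\cong\pi_n(RX,v)\quad(n\ge1).$$
2. *For every space $Y$, the diagrammatic set $SY$ is Kan, and there is a natural span of weak equivalences $Y\leftarrow|\mathrm{Sing}\,Y|\to RSY$. Both $R$ and $S$ preserve weak equivalences, so $S$ is right inverse to $R$ on homotopy categories.*
3. *If $X$ is Kan, so is its coskeleton $\tau_{\le n+1}X$. The morphism $X\to\tau_{\le n+1}X$ induces isomorphisms on $\pi_k$ for $k\le n$, and the higher homotopy groups of $\tau_{\le n+1}X$ vanish. Hence $(n+1)$-coskeletal Kan diagrammatic sets realise all homotopy $n$-types.*

**Previous work.** The idea of diagrammatic sets is due to Kapranov and Voevodsky [KV]. The theorem was proved in [H19], and again in a revised framework in [H20]. Henry [He] proved a weak Quillen equivalence between spaces and regular polygraphs, which have no degeneracies. Chanavat and Hadzihasanovic [CH1, CH2] proved Quillen equivalences for presheaves on atoms and *cartesian* maps, using the Eilenberg–Zilber property and Cisinski's theory of test categories. These stronger conclusions concern different categories; the shape category of the theorem above is not Eilenberg–Zilber.

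**What is new.** The contribution is the proof. Each of the three substantial parts of the original argument is replaced by one elementary lemma.

| Step | In [H19] | Here |
|---|---|---|
| $\pi_n(X,v)$ is well defined | Coinductive closure properties of equivalences and weak inverses (§§3.2–3.3), built on Gray products and substitution | Lemma 1: the possible missing faces of a horn form one homotopy class. The group axioms are then inherited from $X_\Delta$. |
| Globes and simplices give the same $\pi_n$ | Two doubly indexed families of molecules with retractions; separate proofs of injectivity and surjectivity (§§4.1–4.2) | Lemma 2: one atom has both shapes as facets. Apply Lemma 1 to two of its horns. |
| $SY$ is Kan | Round molecules are balls, by layering, PL gluing and Newman's complement theorem (§4.3; see also [H24, Proposition 10.3.2]) | Lemma 5: horns are contractible, by induction on the definition of a molecule. |

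**Borrowed ideas.** The maps $a_n$ and $c$ of §5, the span in part 2 and the coskeleton argument follow [H19]. Lemma 1 adapts the classical uniqueness argument for Kan complexes, using the unitor shape of [H19, §2.3]. Lemma 2 uses a variant of the shell of [H19, §3.4], introduced there to study strict nerves; compare the paddings of [FHM, BMOSV]. We construct and verify all of these below, and assume no result of [H19] or its sequels.

## 2. Definitions and cited facts

### Complexes

An *oriented graded poset* is a finite graded poset with a sign on each covering relation. A subset is *closed* if it is downward closed, and $\mathrm{cl}$ denotes downward closure. For closed $A$ and a sign $\alpha$, let $F_k^\alpha A$ be the set of $k$-dimensional elements of $A$ all of whose covers in $A$ have sign $\alpha$. Put
$$\partial_k^\alpha A=\mathrm{cl}\,F_k^\alpha A\ \cup\ \{x\in A:\dim y\le k\text{ whenever }x\le y\in A\}.$$
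Write $\partial_kA=\partial_k^-A\cup\partial_k^+A$, $\ \partial_{-1}A=\varnothing$, $\ \partial A=\partial_{\dim A-1}A$, and $\partial_k^\alpha x=\partial_k^\alpha\,\mathrm{cl}\,x$. The sign $-$ is called *input* and $+$ *output*.

If $A\cap B=\partial_k^+A=\partial_k^-B$, write $A\#_kB$ for $A\cup B$. The *molecules* are the subsets generated from the sets $\mathrm{cl}\,x$ by these operations. If $M=A\#_kB$ with both factors proper, then $k<\dim M$. So each top-dimensional element of $M$ lies in exactly one factor.

A *directed complex* is an oriented graded poset in which, whenever $\dim x=n>0$, the sets $\partial_{n-1}^\alpha x$ are molecules and $\partial_{n-2}^\beta\partial_{n-1}^\alpha x=\partial_{n-2}^\beta x$. We use Steiner's basic boundary rules throughout.

**(S)** [St, Proposition 2.9]. In a directed complex, boundaries of molecules are molecules, and $\partial_j^\beta\partial_k^\alpha M=\partial_j^\beta M$ for $j<k$. For molecules $A,B$ and $M=A\#_kB$,
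$$\partial_j^\alpha M=\partial_j^\alpha A=\partial_j^\alpha B\quad(j<k),\qquad \partial_k^-M=\partial_k^-A,\qquad\partial_k^+M=\partial_k^+B,$$
$$\partial_j^\alpha M=\partial_j^\alpha A\cup\partial_j^\alpha B\quad(j>k).$$

A molecule $M$ is *round* (has *spherical boundary*) if, for every $k<\dim M$, the molecules $\partial_k^\pm M$ have dimension $k$ and intersect in $\partial_{k-1}M$. This depends only on the boundaries of $M$, and it passes to those boundaries. A round molecule has no maximal element of dimension $k<\dim M$, since such an element would lie in $\partial_k^-M\cap\partial_k^+M$.

By a *complex* we mean a regular directed complex, that is, one in which every $\mathrm{cl}\,x$ is round. An *atom* is a complex with a greatest element, its *top*. Its *facets* are its elements of codimension one, or their closures. The axioms concern one $\mathrm{cl}\,x$ at a time, so complexes can be glued along closed subsets.

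**Attaching an atom.** Let $A,B$ be round $n$-dimensional molecules in a complex, with the same boundaries below dimension $n$ and with $A\cap B=\partial A$. Adjoin an element $t$ covering the $n$-dimensional elements of $A$ with sign $-$ and those of $B$ with sign $+$. Then $\partial_n^-t=A$ and $\partial_n^+t=B$. For $k<n$, the equality $F_k^\alpha A=F_k^\alpha B$ gives $F_k^\alpha(A\cup B)=F_k^\alpha A$, so $\partial_k^\alpha t=\partial_k^\alpha A$. The result is therefore again a complex. We write $A\Rightarrow B$ for the atom $\mathrm{cl}\,t$.

A *map* of complexes is a function with $f(\partial_k^\alpha x)=\partial_k^\alpha f(x)$ for all $x,k,\alpha$. Taking $k$ large gives $f(\mathrm{cl}\,x)=\mathrm{cl}\,f(x)$. Taking $k=\dim x$ then shows that maps do not raise dimension.

The *globe* $O^n$ has top $e_n$ and elements $e_k^\pm$ for $k<n$. Each element of dimension $k+1$ covers $e_k^\alpha$ with sign $\alpha$. Let $\iota^\alpha:O^n\to O^{n+1}$ be the inclusion onto $\partial_n^\alpha O^{n+1}$.

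The *oriented simplex* $\Delta^n$ consists of the nonempty subsets of $\{0,\dots,n\}$. Deleting the vertex in position $i$, counted from $0$, has sign $(-1)^i$. It is a directed complex [St, §7]. The appendix checks that it is regular and that monotone functions induce maps, so that $X_\Delta$ is defined.

### Diagrammatic sets

Identify a complex $P$ with the presheaf $\mathrm{Hom}(-,P)$ on atoms. Every map from an atom to $P$ lands in some $\mathrm{cl}\,x$. Hence morphisms to $X$ defined on closed subsets covering $P$ glue whenever they agree on overlaps. A *cell* is a morphism from an atom. We write $v$ for any morphism that is constant at the $0$-cell $v$.

The *horn* of an atom $W$ at a facet $x$ is $\Lambda=W\setminus\{\text{top},x\}$. A *filler* of $\Lambda\to X$ is an extension to $W$. The *missing face* of a filler is its restriction to $\mathrm{cl}\,x$.

For an atom $U$, form $U\Rightarrow U$ from two copies of $U$ glued along $\partial U$. For cells $y,z:U\to X$, write $y\sim z$ if some cell of shape $U\Rightarrow U$ has input $y$ and output $z$. For Kan $X$, we will see that this is an equivalence relation. Put
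$$\pi_U(X,v)=\{y:U\to X\ :\ y|_{\partial U}=v\}/\!\sim .$$

The set $\pi_0X$ consists of the $0$-cells modulo $\sim$. For $n\ge1$, put $\pi_n(X,v)=\pi_{O^n}(X,v)$. Its product is $[y][z]=[t]$, where $t$ is the input of a cell of shape
$$\Phi=\big(O^n\Rightarrow(O^n\#_{n-1}O^n)\big)$$
with output $y\#_{n-1}z$. Such a cell exists by horn filling.

In [H19] the cells witnessing $\sim$ and the product must be *equivalences*. This is no restriction. By definition, the equivalences are the largest class of positive-dimensional cells for which certain horns have fillers in the class. When $X$ is Kan, every positive-dimensional cell therefore qualifies.

### Classical homotopy theory

**(C1)** For a Kan complex $K$, there are natural isomorphisms $\pi_0K\cong\pi_0|K|$ and $\pi_n(K,v)\cong\pi_n(|K|,v)$. The group $\pi_n(K,v)$ consists of classes of $n$-simplices with boundary $v$. We have $[y]=[z]$ exactly when some $(n+1)$-simplex has faces $(z,y,v,\dots,v)$. We have $[y][z]=[t]$ whenever one has faces $(z,t,y,v,\dots,v)$. See [Ma, §§3, 4, 16], with the order of vertices reversed.

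**(C2)** The natural maps $|\mathrm{Sing}\,Y|\to Y$ and $K\to\mathrm{Ex}\,K$ are weak equivalences [Mi, K].

**(C3)** A CW subcomplex whose inclusion is a homotopy equivalence is a strong deformation retract [Ha, Corollary 0.20]. A map between unions of two subcomplexes is a homotopy equivalence if it restricts to one on each piece and on the intersection [Br, Chapter 7].

## 3. Missing faces

In §§3–5, $X$ is Kan.

**Lemma 1.** *The relation $\sim$ is an equivalence relation on cells of each shape. The missing faces of the fillers of any horn in $X$ form exactly one equivalence class.*

*Proof.* Let $\Lambda$ be the horn of an $(n+1)$-atom $W$ at $x$. Glue a second copy $W'$ to $W$ along $\Lambda$, and let $x'$ be its copy of $x$. Attach $E=(\mathrm{cl}\,x\Rightarrow\mathrm{cl}\,x')$. We first show that $W,W',E$ are the three facets of an atom $T$.

*Claim.* If $L\subseteq W$ is an $n$-dimensional molecule containing $x$, then $L\cup E$ is a molecule. Its input $n$-boundary is $L$, and its output $n$-boundary is the copy of $L$ in $W'$.

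This is clear if $L=\mathrm{cl}\,x$. Otherwise $L=L_1\#_kL_2$ with proper factors and $k<n$, and $x$ lies in exactly one factor. By induction and (S), adding $E$ to that factor gives a molecule with unchanged $k$-boundaries. Its intersection with the other factor is also unchanged. So the composite is still defined, and (S) gives its $n$-boundaries. This proves the claim.

If $x$ is an output facet, the claim shows that
$$W\cup E=W\#_n(\partial_n^+W\cup E)$$
is a molecule with the same boundaries as $W'$. It is therefore round, and it meets $W'$ in $\partial W'$. Put $T=(W'\Rightarrow W\cup E)$. If $x$ is an input facet, then $E\cup W'=(\partial_n^-W\cup E)\#_nW'$ has the boundaries of $W$, and we put $T=(W\Rightarrow E\cup W')$.

Now let $h:W\to X$ be a cell and $y=h|_{\mathrm{cl}\,x}$. Then
$$z\text{ is the missing face of a filler of }h|_\Lambda\iff y\sim z.\tag{1}$$
Indeed, a second filler, placed on $W'$, forms with $h$ a horn of $T$ at $E$. Filling it gives $y\sim z$. Conversely, a witness of $y\sim z$, placed on $E$, forms with $h$ a horn of $T$ at $W'$. Filling it gives the required filler.

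The fold map $(U\Rightarrow U)\to U$, which is the identity on both copies and sends top to top, shows that $\sim$ is reflexive. If $h$ witnesses $u\sim y$, then (1) at the output facet of $h$ says that $u\sim z\iff y\sim z$. This gives transitivity, and taking $z=u$ gives symmetry. The second assertion now follows from (1) and the existence of fillers. ∎

## 4. Changing shape

**Lemma 2.** *Let $a:U\to O$ be a surjective map from an $n$-atom to the globe $O=O^n$. There are an $(n+1)$-atom $W$ having $U$ and $O$ as disjoint facets, and a map $r:W\to O$ with $r|_U=a$ and $r|_O=\mathrm{id}$. The map $r$ sends every element other than the tops of $W,U,O$ into $\partial O$.*

The atom $W$ is a cylinder with ends $U$ and $O$. We build its side one dimension at a time.

*Proof.* Start with $U\sqcup O$ and $r=(a,\mathrm{id})$. By attaching atoms and extending $r$, we construct $n$-dimensional molecules $U=U_0\subseteq\dots\subseteq U_n$ such that

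- (i) $U_k\cap O=\partial_{k-1}O$, and $\partial_j^\alpha U_k=\partial_j^\alpha O$ for $j<k$;
- (ii) $r(\partial_j^\alpha U_k)=\partial_j^\alpha O$ for all $j$.

These hold for $k=0$, since $a$ sends top to top.

Suppose $U_k$ is given. By (ii), the molecule $\partial_k^\alpha U_k$ has dimension exactly $k$. By (i), it has the same lower boundaries as $\partial_k^\alpha O$, so it is round, and the two meet in $\partial_{k-1}O$. We may therefore attach
$$C^-=(\partial_k^-O\Rightarrow\partial_k^-U_k),\qquad C^+=(\partial_k^+U_k\Rightarrow\partial_k^+O).$$
Extend $r$ by sending the top of $C^\alpha$ to the top of $\partial_k^\alpha O$. By (ii), this is still a map.

If $k<n$, put
$$U_{k+1}=(C^-\#_kU_k)\#_kC^+.$$
The composites are defined by (i), and $U_{k+1}\cap O=\partial_kO$. By (S), the boundary $\partial_j^\alpha U_{k+1}$ is $\partial_j^\alpha O$ for $j\le k$, and is $C^-\cup\partial_j^\alpha U_k\cup C^+$ for $j>k$. So (i) and (ii) persist.

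If $k=n$, take $W=C^+=(U_n\Rightarrow O)$. The elements attached at earlier stages map into $\partial O$ by construction. The elements of $\partial U$ do so because maps do not raise dimension. ∎

**Corollary 3.** *Precomposition with $a$ induces a bijection $\pi_{O}(X,v)\to\pi_U(X,v)$.*

*Proof.* Consider cells $y:U\to X$ and $z:O\to X$ with boundary $v$. Call them *linked* if some cell $W\to X$ restricts to both and equals $v$ away from the tops of $W,U,O$.

Apply Lemma 1 to the horns of $W$ at $O$ and at $U$. The cells linked to a given $y$ form exactly one class, and so do the cells linked to a given $z$. Linking is therefore a bijection between classes. The cell $zr$ links $za$ to $z$, so this bijection is precomposition with $a$. ∎

## 5. Homotopy groups

Write $d^i,s^i$ for the cofaces and codegeneracies, and $\delta_i$ for the facet of a simplex that omits $i$.

Define surjective maps $a_n:\Delta^n\to O^n$ recursively, starting with $a_0=\mathrm{id}$. Put $b=a_ns^0$. Let $a_{n+1}$ send top to top and equal $\iota^\alpha b$ on $\partial_n^\alpha\Delta^{n+1}$. The two prescriptions agree on their overlap, which has dimension less than $n$. For $k\le n$,
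$$a_{n+1}(\partial_k^\alpha\Delta^{n+1})=\iota^\alpha(\partial_k^\alpha O^n)=\partial_k^\alpha O^{n+1},$$
so $a_{n+1}$ is a surjective map.

Only the top, $\delta_0$ and $\delta_1$ are sent to the top by $s^0$. Hence, for $n\ge1$:

**(P)** The unique preimages of $e_n,e_{n-1}^+,e_{n-1}^-$ under $a_n$ are the top, $\delta_0$ and $\delta_1$, respectively. Away from the top and $\delta_0$, the map $a_n$ agrees with $\iota^-a_{n-1}s^0$.

Let $j_1:O^n\to\Phi$ be the input facet, and let $j_2,j_0$ be the first and second output facets. Then $j_0$ differs from $j_1$ only at $e_n$ and $e_{n-1}^-$, while $j_2$ differs from $j_1$ only at $e_n$ and $e_{n-1}^+$. Put $\mu=j_0(e_{n-1}^-)=j_2(e_{n-1}^+)$.

**Lemma 4.** *For $n\ge1$ there is a map $c:\Delta^{n+1}\to\Phi$ such that $cd^i=j_ia_n$ for $i\le2$, and $cd^i$ lands in $j_1(\partial O^n)$ for $i>2$.*

*Proof.* Let $m=\delta_0\cap\delta_2$. Set $c=j_1b$, except at the four elements containing $m$, where
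$$\text{top}\mapsto\text{top},\qquad\delta_0\mapsto j_0(e_n),\qquad\delta_2\mapsto j_2(e_n),\qquad m\mapsto\mu.$$
We compute $c$ on each facet.

- For $i\ne0,2$, the image of $d^i$ avoids these four elements. So $cd^1=j_1a_n$, and for $i>2$ the map $cd^i=j_1a_nd^{i-1}s^0$ lands in $j_1(\partial O^n)$.
- We have $bd^0=a_n$ and $m=d^0(\delta_1)$, so (P) gives $cd^0=j_0a_n$.
- We have $bd^2=a_nd^1s^0=\iota^-a_{n-1}s^0$ and $m=d^2(\delta_0)$, so (P) gives $cd^2=j_2a_n$.

Thus $c$ is a map on each facet. The same formulas give $c(\partial_k^\alpha\Delta^{n+1})=\partial_k^\alpha\Phi$ for $k\ge n$.

The $(n-1)$-dimensional element $m$ is covered with both signs. So for $k<n$ the set $\partial_k^\alpha\Delta^{n+1}$ avoids all four elements, and its image is $j_1b(\partial_k^\alpha\Delta^{n+1})=\partial_k^\alpha\Phi$. ∎

**Proof of part 1.** The faces of a simplicial horn in $X_\Delta$ glue to a horn of an oriented simplex in $X$. So $X_\Delta$ is a Kan complex. Since $\Delta^0=O^0$ and $\Delta^1=O^1$, we have $\pi_0X=\pi_0X_\Delta$.

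Let $n\ge1$, and let $y$ be an $n$-simplex with boundary $v$. The simplex $ys^0$ has faces $(y,y,v,\dots,v)$. By Lemma 1 at $\delta_0$, a simplex with faces $(z,y,v,\dots,v)$ exists exactly when $y\sim z$. Hence $\pi_{\Delta^n}(X,v)=\pi_n(X_\Delta,v)$ as sets. Corollary 3 now gives a natural bijection
$$a_n^*:\pi_n(X,v)\to\pi_n(X_\Delta,v),\qquad[y]\mapsto[ya_n].$$

Suppose $h:\Phi\to X$ has input $t$ and output $y\#_{n-1}z$. By Lemma 4, the simplex $hc$ has faces $(za_n,ta_n,ya_n,v,\dots,v)$. Thus
$$a_n^*[t]=a_n^*[y]\cdot a_n^*[z].$$
Since $a_n^*$ is bijective, the product on $\pi_n(X,v)$ is independent of all choices. It is a group law with unit $[v]$, and $a_n^*$ is an isomorphism. Now apply (C1). ∎

*Remark.* A composite $t'$ may also be defined by a cell $y\#_{n-1}z\Rightarrow t'$ of the reversed shape $\Phi'$. Filling the input horn of $O^{n+1}\Rightarrow(\Phi\#_n\Phi')$ gives $t\sim t'$, so the product is the same. In particular, the weak inverses of [H19] represent the group inverses.

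## 6. Horns are contractible

The construction $\|-\|$ takes unions and intersections of closed subsets to unions and intersections of subcomplexes. We omit it from the notation in the next lemma and its proof.

**Lemma 5.** *In any complex:*

- (a) *every molecule is contractible;*
- (b) *if $M$ is a round $n$-dimensional molecule and $x\in M$ has dimension $n$, then $\partial M\hookrightarrow M\setminus\{x\}$ is a homotopy equivalence;*
- (c) *every horn of an atom is contractible.*

*Proof.* (a) Use induction on the number of elements. An atom is a cone. Suppose $L=L_1\#_kL_2$ with proper factors. Then $L_1$, $L_2$ and $L_1\cap L_2$ are smaller molecules, hence contractible. By (C3), $L_2$ deformation retracts onto $L_1\cap L_2$. Extending by the identity gives a deformation retraction $\rho:L\to L_1$.

(b) This retraction automatically respects boundaries:
$$\rho(\partial_j^\alpha L)\subseteq\partial_j^\alpha L_1\quad\text{for all }j,\alpha.\tag{2}$$
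Indeed, if $j<k$ or $(j,\alpha)=(k,-)$, then $\partial_j^\alpha L=\partial_j^\alpha L_1$. Otherwise $\partial_j^\alpha L\subseteq\partial_j^\alpha L_1\cup L_2$, and $\rho(L_2)=\partial_k^+L_1\subseteq\partial_j^\alpha L_1$. Symmetrically, there is such a retraction onto $L_2$.

Starting with $M$, repeatedly retract onto the factor containing $x$, until $\mathrm{cl}\,x$ is reached. Each deformation moves only points of the other factor, within that factor. So it restricts to the subposets with $x$ deleted. We obtain a homotopy equivalence
$$\rho:M\setminus\{x\}\to\partial_{n-1}x$$
which, by (2), sends $\partial_j^\alpha M$ into $\partial_j^\alpha x$ for $j<n$.

We show by induction on $j<n$ that $\rho:\partial_jM\to\partial_jx$ is a homotopy equivalence. For $j=-1$ both sides are empty. For $j\ge0$, each side is the union of its two $j$-boundaries, which are contractible by (a). By roundness they intersect in $\partial_{j-1}M$ and $\partial_{j-1}x$, respectively. So (C3) gives the inductive step.

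Thus both $\rho$ and its restriction to $\partial M$ are homotopy equivalences to $\partial_{n-1}x$. This proves (b).

(c) Let $x$ be a facet of an $(n+1)$-atom $W$, lying in $M=\partial_n^\alpha W$. The horn at $x$ is the union of $M\setminus\{x\}$ and $\partial_n^{-\alpha}W$, which meet in $\partial M$. By (b) and (C3), it deformation retracts onto $\partial_n^{-\alpha}W$. This is contractible by (a). ∎

**Proof of part 2.** By gluing, a horn $\Lambda\to SY$ is a continuous map $\|\Lambda\|\to Y$. Both $\|\Lambda\|$ and $\|W\|$ are contractible, so the first is a retract of the second by (C3). The map therefore extends, and $SY$ is Kan.

The nerve of the poset $\Delta^n$ is the barycentric subdivision of the standard simplex, naturally in $[n]$. Hence $(SY)_\Delta\cong\mathrm{Ex}\,\mathrm{Sing}\,Y$, and (C2) gives natural weak equivalences
$$Y\longleftarrow|\mathrm{Sing}\,Y|\longrightarrow|\mathrm{Ex}\,\mathrm{Sing}\,Y|\cong RSY.$$

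A morphism $f$ of Kan diagrammatic sets is by definition a weak equivalence if it induces isomorphisms on $\pi_0$ and all homotopy groups. By part 1, this holds exactly when $Rf$ is a weak equivalence. The span shows that $RS$ preserves weak equivalences, so $S$ does too. ∎

**Proof of part 3.** Put $m=n+1$. The coskeleton $\tau_{\le m}X$ is the right Kan extension of the restriction of $X$ to atoms of dimension at most $m$. Since maps do not raise dimension,
$$\mathrm{Hom}(P,\tau_{\le m}X)=\mathrm{Hom}(P_{\le m},X),$$
where $P_{\le m}$ consists of the elements of $P$ of dimension at most $m$.

Consider a horn $\Lambda\subset W$ in $\tau_{\le m}X$. If $\dim W\le m+1$, it comes from a horn in $X$ and can be filled there. Otherwise $\Lambda_{\le m}=W_{\le m}$, so it extends uniquely. Thus $\tau_{\le m}X$ is Kan.

For $k\le n$, the definition of $\pi_k$ involves only cells of dimension at most $m$, and these are unchanged. For $k\ge m$, every morphism $\partial O^{k+1}\to\tau_{\le m}X$ extends to $O^{k+1}$, so $\pi_k$ is trivial. By parts 1 and 2, any $n$-type $Y$ is therefore weakly equivalent to $R\,\tau_{\le n+1}SY$. ∎

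## Appendix. Simplices are regular atoms

Let $x$ be a simplex. Directly from the definition, a $k$-face $z$ lies in $F_k^\alpha\,\mathrm{cl}\,x$ exactly when
$$(-1)^{|\{w\in z\,:\,w<u\}|}=\alpha\quad\text{for every }u\in x\setminus z.$$
So $\partial_0^-x$ is the first vertex and $\partial_0^+x$ is the last.

For a vertex $p$ and a set $A$ of simplices, write $pA=A\cup\{\{p\}\}\cup\{a\cup\{p\}:a\in A\}$. Suppose $x$ has first vertex $p$, and $y=x\setminus\{p\}$ is nonempty. Separating the faces that contain $p$ from those that do not gives
$$\partial_k^-x=p\,\partial_{k-1}^+y,\qquad\partial_k^+x=p\,\partial_{k-1}^-y\ \cup\ \partial_k^+y\qquad(k\ge1).\tag{3}$$

**Roundness.** The first and last vertices of $x$ are distinct. For $1\le k<\dim x$, induction on $\dim x$ and (3) show that $\partial_k^\pm x$ have dimension $k$, and that
$$\partial_k^-x\cap\partial_k^+x=p\,\partial_{k-2}y\ \cup\ \partial_{k-1}^+y=\partial_{k-1}x.$$

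**Monotone functions induce maps.** Let $f$ be monotone. We prove $f(\partial_k^\alpha x)=\partial_k^\alpha f(x)$ by induction on $\dim x$. This is clear if $k=0$ or $x$ is a vertex. Otherwise put $q=f(p)$ and $u=f(y)$. By (3) and induction,
$$f(\partial_k^-x)=q\,\partial_{k-1}^+u,\qquad f(\partial_k^+x)=q\,\partial_{k-1}^-u\ \cup\ \partial_k^+u.$$
If $q\notin u$, these are the boundaries of $f(x)$ by (3). If $u=\{q\}$, the assertion is trivial. In the remaining case, $q$ is the first vertex of $u=f(x)$, and (3) for $u$ gives
$$q\,\partial_{k-1}^+u=q\,\partial_{k-1}^+(u\setminus\{q\})=\partial_k^-u,\qquad q\,\partial_{k-1}^-u=\partial_{k-1}^-u\subseteq\partial_k^+u.$$
So the two images are $\partial_k^-u$ and $\partial_k^+u$, as required. ∎
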